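\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sens}{\operatorname{sens}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inst}{\mathcal{I}}

\begin{document}
\pagestyle{plain}
\title{On the Complexity of List Ranking\\ with Arbitrary Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ranking linked lists with $N$ nodes is conjectured to take $\Omega(\log N)$ rounds in the bulk-synchronous parallel (BSP) and MapReduce models.
The known lower bounds of this order concern algorithms that forward and merge pieces of the input in a prescribed way.

We prove a lower bound that prescribes nothing about the encoding, the length or the routing of messages.
It depends on the \emph{sensitivity} $\theta$ of the algorithm, the fraction of two-pointer changes of the input that alter what a given processor receives.
With polynomially many processors, list ranking takes $\Omega(\log N)$ rounds if $\theta\le N^{-\eps}$.
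It still takes $\Omega(\log N/\log\log N)$ rounds if $\theta\le\log^{-1-\eps}N$, although every processor may then depend in an arbitrary way on a nearly linear number of pointers.
A corresponding bound of $\Omega(\log^2N)$ I/Os holds in the parallel external memory (PEM) model, without the indivisibility assumption.
For $\theta$ between $N^{-1/3}$ and $\log^{-5}N$ the trade-off is tight if local memory is unbounded, and improving it for sublinear local memory would separate $\mathsf{L}$ from $\mathsf{NC}^1$.
The conjecture for unrestricted algorithms remains open.
\end{abstract}

\section{Introduction}

Graphs that do not fit on one machine are processed in rounds of local computation and global communication, and the number of rounds largely determines the cost.
For sparse graphs, the simplest task that seems to need many rounds is \emph{list ranking}: every node of a collection of linked lists has to learn its distance from the end of its list.
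Euler tours, tree computations and many connectivity algorithms are built on it.

On a PRAM, lists with $N$ nodes are ranked in $O(\log N)$ steps by pointer jumping~\cite{Wyllie} or by random contraction~\cite{Vishkin}.
The same number of rounds suffices in the BSP~\cite{Valiant} and MapReduce~\cite{KSV} models, now usually studied under the name of massively parallel computation.
Here $P$ processors with private memories of size $M=N^{1-\Omega(1)}$ exchange messages.
Sorting takes only $O(\log_MN)$ rounds in these models~\cite{GSZ}, but no $o(\log N)$-round algorithm for list ranking is known.
The conjecture that none exists is equivalent to the one-cycle versus two-cycles conjecture~\cite{NS}, on which most conditional lower bounds in the area rest.

For unrestricted algorithms the known lower bounds are of order $\log_MN$~\cite{RVW,CMT}.
Roughgarden, Vassilvitskii and Wang~\cite{RVW} explain why.
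A super-constant bound for $M=N^{\Omega(1)}$ and polynomially many processors would give new lower bounds against $\mathsf{NC}^1$.
So one has to restrict the algorithm, and the question is how mild the restriction can be.

Jacob, Lieber and Sitchinava~\cite{JLS} study this question in the PEM model~\cite{AGNS}, where processors with caches of size $M$ access a shared memory in blocks of size $B$.
They treat edges as indivisible atoms and show that contracting a list is as hard as permuting.
They also show that \emph{guided interval fusion}, a game in which an adversary decides which neighbors are revealed, takes $\Omega(\log^2N)$ parallel I/Os and $\Omega(\log N)$ rounds when $P=M=2B=\sqrt N$.
They leave open to which class of list ranking algorithms such a bound applies, and whether it holds in a less restrictive setting.
Beame, Koutris and Suciu~\cite{BKS} prove a logarithmic bound for connected components if, after the first round, all messages are tuples that are routed individually.
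Im and Moseley~\cite{IM} prove one for algorithms that store only paths and route each path by its own content and history.

All three results dictate what a message is and on what its destination may depend.
Such assumptions are not harmless.
By taking exclusive-ors of bits of different records, Li, Li and Liu~\cite{LLL} sort integers with fewer I/Os than the permuting bound for atoms~\cite{AV} allows, provided the cache holds few blocks.
It is therefore natural to ask whether coding can also break the logarithmic number of rounds.

\subsection{Our Contributions}

In Section~\ref{sec:model} we replace the syntactic restrictions by a quantity that is defined for every algorithm.
An \emph{exchange} swaps the successors of two nodes in different lists.
Roughly, an algorithm has sensitivity $\theta$ if, on most inputs, what any one processor receives in any one round is altered by at most a $\theta$ fraction of the exchanges.
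Messages may be arbitrary strings, and a processor may choose them and their destinations using everything it knows.
In addition, all processors may be given $a$ bits of advice that depend on the whole input.

In Section~\ref{sec:lower} we prove the main result, Theorem~\ref{thm:main}.
Let $\lambda=a+\log P$.
If $\theta\le\lambda^{-1-\eps}$, then ranking random lists of polynomial length takes
\[
\Omega\left(\frac{\log N}{\log\bigl(2+\lambda/\log(1/\theta)\bigr)}\right)
\]
rounds.
Pointer jumping and random contraction have sensitivity $N^{-\Omega(1)}$.
In that range, for $\lambda=O(\log N)$, we obtain the conjectured $\Omega(\log N)$.
The theorem also reaches far beyond algorithms that are local in any sense.
If an algorithm with polynomially many processors takes $o(\log N/\log\log N)$ rounds, then some processor must react to a $\log^{-1-\eps}N$ fraction of \emph{all} exchanges, although each output reacts only to a polynomially small fraction of them.

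In Section~\ref{sec:pem} we derive a bound of $\Omega(\log^2N)$ parallel I/Os in the PEM model.
It concerns list ranking itself and uses neither atoms nor a guide.

Section~\ref{sec:upper} shows that the trade-off is tight for $N^{-1/3}\le\theta\le\log^{-5}N$.
The matching algorithm uses large local memories, but if $\mathsf{L}\subseteq\mathsf{NC}^1$ it also runs with small ones.

We do not settle the unrestricted conjecture.
In particular, our bound says nothing about algorithms in which almost every change of the input reaches almost every processor, as happens when a dense transform is applied to all the data.

Several ingredients have precedents.
Beame et al.~\cite{BKS} and Im and Moseley~\cite{IM} argue that a processor is unlikely to hold many pieces of one path, and the latter do so by reassembling pieces at random.
Rossman~\cite{Rossman} uses the low sensitivity of bounded-depth formulas to limit the path fragments on which a gate can depend.
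Counting forward and reverse exchanges is the switching method for random graphs~\cite{MW}.
The new step is Lemma~\ref{lem:spread}.
There are no pieces to follow, so we follow a \emph{difference} between two executions and show that it usually survives when the list is cut elsewhere.
Sensitivity~\cite{VY} and component stability~\cite{GKU} have been studied as properties of the output of an algorithm, the latter for conditional lower bounds.
Our notion concerns the messages, and our bounds use no conjecture.

\section{Modeling}\label{sec:model}

Logarithms are binary and $[N]=\{1,\dots,N\}$.
We use inputs with many lists, because in a single list the ranks themselves change under most modifications.

\begin{definition}
Let $N=km$ with $2\le k\le\sqrt N$.
The nodes $1,\dots,m$ are \emph{terminals}.
An \emph{instance} is a map $x\colon[N]\to[N]$ that fixes the terminals and whose other arcs $(u,x(u))$ partition $[N]$ into $m$ directed paths, the \emph{lists}, each ending in a terminal.
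We write $\Inst$ for the set of instances and $x^d$ for the $d$-th iterate of $x$.
The \emph{rank} $r_x(u)$ is the least $d\ge0$ such that $x^d(u)$ is a terminal.
\end{definition}

All random objects are uniform and independent unless stated otherwise.
The following facts are proven in Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] For all $x$, $d$ and every nonterminal $u$, at most one node $v$ has $x^d(v)=u$.
\item[(b)] For all $x$ and $r$, a random node has rank $r$ with probability at most $1/k$.
\item[(c)] In a random instance, two random nodes share a list with probability at most $2/k$.
\item[(d)] With probability at least $1-N^{-2}$, all lists of a random instance have $O(k\log N)$ nodes.
\end{enumerate}
\end{lemma}

\begin{definition}
If $u$ and $v$ are nonterminals in different lists of $x$, the \emph{exchange} $(u,v)$ is \emph{proper}, and $x[u,v]$ is the instance obtained by swapping $x(u)$ and $x(v)$.
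Otherwise $x[u,v]=x$.
The \emph{sensitivity} of a function $f$ on $\Inst$ at $x$ is
\[
\sens(f,x)=\Pr_{u,v\in[N]}\bigl[f(x[u,v])\ne f(x)\bigr].
\]
\end{definition}

Repeating an exchange undoes it.

An \emph{algorithm} has $P\ge N$ processors and runs for $R\ge1$ rounds.
In every round each processor has a \emph{view}.
In round $0$ the view is empty or is one pointer $x(u)$, for a node $u$ fixed in advance.
One further exception is allowed: the initial view of a single processor, the \emph{central unit}, may be any function of $x$.
We need it only in Section~\ref{sec:pem}.
In round $t\ge1$ every processor sends to every processor, itself included, a possibly empty message.
This message is an arbitrary function of the sender's view in round $t-1$.
The view in round $t$ is the tuple of the messages received, indexed by their senders.
Thus local memory is a message to oneself.
At the end, for each node $u$, a processor fixed in advance computes from its view an output for $u$.
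A BSP algorithm with a fixed input and output layout fits this description after adding $N$ processors and one round.

Everything may depend on a shared random string.
Messages and outputs may also depend on an \emph{advice string} $\beta\in\{0,1\}^a$.
The algorithm \emph{solves} $x$ if for at least one $\beta$ all outputs are the correct ranks.
Once the random string is fixed, each choice of a round, a processor and an advice string defines a function on $\Inst$, which we also call a view.
There are at most $2^\lambda$ views per round, where
\[
\lambda=a+\log P\ge\log N .
\]

\begin{definition}
For a fixed random string, an instance $x$ is \emph{calm} if all views of rounds $1,\dots,R$ have sensitivity at most $\theta$ at $x$.
An algorithm is \emph{$(\theta,\eta)$-stable} if, over a random instance $x$ and the random string,
\begin{enumerate}
\item $x$ is calm with probability at least $1-\eta$, and
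\item the initial view of the central unit, if there is one, has expected sensitivity at most $\eta$.
\end{enumerate}
\end{definition}

In pointer jumping and random contraction, each processor serves a fixed set of $M$ nodes, and its views are determined by the lists that contain them.
By Lemma~\ref{lem:facts}(d) these algorithms are stable with $\theta=O(Mk\log N/N)$.
For $M=N^{1-\gamma}$ and $k=N^{\gamma/2}$ this is $N^{-\Omega(1)}$.
Any function of $d$ quantities of sensitivity $\theta$, such as their exclusive-or or a hash value, has sensitivity at most $d\theta$.
A few global quantities of high sensitivity, such as counters or the seed of a hash function, can be supplied as advice.

Low sensitivity does not by itself make a computation slow.
If processors may read adaptively within a round, as in~\cite{AMPC}, they can simply walk along their lists.
Our proof uses that every message is determined by the previous view of a single sender.

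\section{Lower Bounds for Stable Algorithms}\label{sec:lower}

We fix a constant $0<\eps\le1/2$ and assume throughout this section that $N$ is sufficiently large and
\begin{equation}\label{eq:range}
N^\eps\le k\le\sqrt N,\qquad 1/N\le\theta\le\lambda^{-1-\eps}.
\end{equation}
Hidden constants depend only on $\eps$.
Until Theorem~\ref{thm:main} we consider a deterministic $(\theta,\eta)$-stable algorithm.

\subsection{Weights}

A view may be sensitive to very many nodes.
Our progress measure is the length of the stretches of a list on which this sensitivity is unusually dense.

\begin{definition}
For a view $f$, the \emph{weight} of a node $u$ and the weight of the stretch of length $\ell$ starting at $u$ are
\[
w_f(x,u)=\Pr_v\bigl[f(x[u,v])\ne f(x)\bigr],\qquad
W_f(x,u,\ell)=\frac1\ell\sum_{d=0}^{\ell-1}w_f\bigl(x,x^d(u)\bigr).
\]
\end{definition}

Terminals have weight zero.
Hence Lemma~\ref{lem:facts}(a) gives, for all $x$ and $\ell$,
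\begin{equation}\label{eq:mean}
\mathbb{E}_u\,W_f(x,u,\ell)\le\sens(f,x).
\end{equation}

Let $\mu=\lambda/\log(1/\theta)$ and $h=\lceil4/\eps\rceil+1$.
Let $g$ be the least positive multiple of $32$ with $g^{h-1}\ge64\mu/\eps$, and put
\[
c=g^h,\qquad b=\frac{c}{4g},\qquad \tau=\frac1{32c},\qquad \Gamma=2^{11}c^{h+2},\qquad L_t=\Gamma^{t+1}.
\]
We will cut a list in $c$ places, $\tau$ is the threshold for unusual density, and $\Gamma$ bounds the progress of a round.
Appendix~\ref{app:param} verifies the following.

\begin{lemma}\label{lem:param}
We have
\textup{(a)} $2^\lambda\binom cb(4\theta/\tau)^b\le1/N$,
\textup{(b)} $2^{\lambda+c}k^{-c/2}\le1/N$, and
\textup{(c)} $\log\Gamma=O(\log(2+\mu))$.
\end{lemma}

\begin{definition}
A pair $(x,u)$ is \emph{$t$-heavy} if $W_f(x,u,L_t)>\tau$ for some view $f$ of round $t$.
We write $\delta_t$ for the probability that a random pair is $t$-heavy.
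\end{definition}

The view $f$ may depend on the pair.
If a pair is not $t$-heavy, then \emph{every} view of round $t$ is likely to ignore a random exchange in the stretch.
The node of a heavy pair is never a terminal.

\subsection{Cutting a List}

Given a length $D$ and nodes $u,v_1,\dots,v_n$, call $x$ \emph{regular} if these nodes are nonterminals in $n+1$ different lists and $r_x(u)\ge D$.
Write $u_p=x^p(u)$.

\begin{lemma}\label{lem:cut}
Fix distinct positions $p_1,\dots,p_n\in\{0,\dots,D-1\}$.
\begin{enumerate}
\item[(a)] If $x$ is regular, the exchanges $(u_{p_i},v_i)$ are all proper, in whatever order they are applied, and all orders give the same instance $x^*$.
\item[(b)] For fixed $u,v_1,\dots,v_n$, the map $x\mapsto x^*$ is injective on regular instances.
\item[(c)] Let $p<D$ and let $x,u,v_1,\dots,v_n$ be random.
The probability that $x$ is regular and $(x^*,u_p)$ is $t$-heavy is at most $\delta_t$.
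\end{enumerate}
\end{lemma}

\begin{proof}
When the $i$-th exchange is applied, the list of $v_i$ is still untouched and does not contain $u_{p_i}$.
Different exchanges involve disjoint pairs of nodes.
This proves (a).

Let $p<D$.
If no $p_i$ is smaller than $p$, then $u_p=(x^*)^p(u)$.
Otherwise let $p_i$ be the largest position below $p$.
Then $u_p=(x^*)^{p-p_i}(v_i)$.
So all nodes $u_{p_i}$ can be found in $x^*$ and the exchanges can be undone, which proves (b).

We have just seen that $u_p=(x^*)^d(z)$, where $d$ and the choice of $z$ among $u,v_1,\dots,v_n$ depend only on the positions.
By (b), the probability in (c) is at most the probability that $(y,y^d(z))$ is $t$-heavy for a random instance $y$ and a random node $z$.
By Lemma~\ref{lem:facts}(a) this is at most $\delta_t$.
\qed
\end{proof}

Suppose a view of round $t+1$ has large weight on many consecutive blocks of one list.
We cut the list once in every block and attach the pieces to random other lists.
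The senders of round $t$ rarely notice a cut, so the view stays sensitive to many of the pieces.
Read backwards, however, the pieces are chosen at random, and by~\eqref{eq:mean} random pieces have small weight.

\begin{lemma}\label{lem:spread}
Let $t<R$, $\alpha\ge\tau$, $\ell\ge2^{11}cL_t$ and $D=c\ell$.
Call $(x,u)$ \emph{$(\alpha,\ell)$-spread} if some view $f$ of round $t+1$ satisfies
\[
W_f(x,u,D)>\alpha\quad\text{and}\quad W_f\bigl(x,x^{(i-1)\ell}(u),\ell\bigr)\le g\alpha\ \text{ for all }i\in[c].
\]
A random pair is $(\alpha,\ell)$-spread with probability at most $2^{10}c^2(\delta_t+\eta+D/k)$.
\end{lemma}

\begin{proof}
Write $L=L_t$.
\emph{Block} $i$ consists of the positions $(i-1)\ell,\dots,i\ell-1$.

\smallskip\noindent\emph{The experiment.}
Choose $x$ and $u$ at random, and let $u_p=x^p(u)$ and $z_i=u_{(i-1)\ell}$.
For each $i\in[c]$ choose a \emph{cut} $(p_i,v_i)$, where $p_i$ is random among the first $L$ positions of block $i$ and $v_i$ is a random node.
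Finally choose a \emph{probe} $(p,v)$, where $p\in\{0,\dots,D-1\}$ and $v\in[N]$ are random.
We apply the cuts from right to left and set
\[
x_c=x,\qquad x_{i-1}=x_i[u_{p_i},v_i],\qquad x_i'=x_i[u_p,v].
\]
The probe is \emph{inner} if $p$ is not among the first $L$ positions of its block.
The outcome is \emph{regular} if $x$ is regular for $u,v_1,\dots,v_c,v$.
By Lemma~\ref{lem:facts}(b,c) this fails with probability at most
\[
\frac Dk+\frac{c+1}k+\binom{c+2}2\frac2k\le\frac{D+(c+2)^2}k\le\frac{2D}k .
\]
For a regular outcome with an inner probe, Lemma~\ref{lem:cut}(a) gives
\begin{equation}\label{eq:commute}
x'_{i-1}=x_i'[u_{p_i},v_i].
\end{equation}
Moreover, in both $x_i$ and $x_i'$ the stretch of length $L$ starting at $z_i$ is then the same as in $x$, since none of its pointers has been changed.

Call the outcome \emph{exceptional} if it is not regular, or if the probe is inner and one of the $2c$ pairs $(x_i,z_i)$, $(x_i',z_i)$ is $t$-heavy.
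Conditioning on the positions and applying Lemma~\ref{lem:cut}(c) to each pair, we get
\begin{equation}\label{eq:exc}
\Pr[\text{exceptional}]\le2c\delta_t+2D/k .
\end{equation}

\smallskip\noindent\emph{Sensitivity survives the cuts.}
Let $\mathcal S$ be the event that $(x,u)$ is spread.
For each spread pair fix a view $f$ that witnesses this, and let $\omega=W_f(x,u,D)>\alpha$.
The probe \emph{hits} if $f(x_c')\ne f(x_c)$.
Given $x$, $u$ and the cuts, this has probability $\omega$.
The probe \emph{survives} if it is inner, the outcome is regular, and $f(x_i')\ne f(x_i)$ for all $0\le i\le c$.
It \emph{dies at cut $i$} if it is inner, the outcome is not exceptional, $f(x_j')\ne f(x_j)$ for all $j\ge i$, and $f(x'_{i-1})=f(x_{i-1})$.

Condition on a spread pair, on the probe and on the cuts $i+1,\dots,c$.
This fixes $x_i$ and $x_i'$.
Suppose that dying at cut $i$ is still possible.
Then the probe hits, neither $(x_i,z_i)$ nor $(x_i',z_i)$ is $t$-heavy, and $f(x_i)\ne f(x_i')$.
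So one of the messages in $f$ differs between $x_i$ and $x_i'$.
Fix such a message, and let $f'$ be the view of its sender in round $t$, under the same advice string.
If
\[
f'(x_i[u_{p_i},v_i])=f'(x_i)\quad\text{and}\quad f'(x'_i[u_{p_i},v_i])=f'(x'_i),
\]
then by~\eqref{eq:commute}, in a regular outcome, this message also differs between $x_{i-1}$ and $x'_{i-1}$.
In that case the probe does not die at cut $i$.
Since $f'$ was chosen without looking at cut $i$, the two equations fail with probabilities $W_{f'}(x_i,z_i,L)\le\tau$ and $W_{f'}(x'_i,z_i,L)\le\tau$.
Summing over $i$, given a spread pair, the probe dies with probability at most $2c\tau\omega=\omega/16$.

Given $x$, $u$ and all cuts, let $X$ be the conditional probability that the probe dies, and let $X'$ be the conditional probability that the outcome is exceptional.
By Markov's inequality, for every spread pair we have $X\le\omega/8$ with probability at least $1/2$.
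By~\eqref{eq:exc} we have $X'>\tau/8$ with probability at most $2^9c^2\delta_t+2^9cD/k$.
If $X\le\omega/8$ and $X'\le\tau/8$, then the fraction of probes that survive is at least
\[
\omega-\frac L\ell-X-X'\ \ge\ \omega-\frac\tau4-\frac\omega8-\frac\tau8\ \ge\ \frac\omega2\ \ge\ \frac\alpha2 .
\]
Let $\mathcal G$ be the event that $\mathcal S$ holds and at least an $\alpha/2$ fraction of the probes survives.
It depends only on $x$, $u$ and the cuts, and we have shown
\begin{equation}\label{eq:forward}
\Pr[\mathcal G]\ge\tfrac12\Pr[\mathcal S]-2^9c^2\delta_t-2^9cD/k .
\end{equation}

\smallskip\noindent\emph{Many pieces have large weight.}
Assume $\mathcal G$.
Then $x$ is regular for $u,v_1,\dots,v_c$.
Let $\sigma_i$ be the fraction of survivors among the probes with $p$ in block $i$.
Survivors hit, so $\sigma_i\le g\alpha$.
The average of the $\sigma_i$ is at least $\alpha/2$.
Hence at least $c/(4g)=b$ indices have $\sigma_i\ge\alpha/4$.

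For an inner position $p$ of block $i$ we have $u_p=x_{i-1}^{\,p-p_i}(v_i)$ with $0<p-p_i<\ell$.
Every survivor $(p,v)$ satisfies $f(x_{i-1}[u_p,v])\ne f(x_{i-1})$.
Therefore $W_f(x_{i-1},v_i,\ell)\ge\sigma_i$, and so
\begin{equation}\label{eq:many}
W_f(x_{i-1},v_i,\ell)\ge\tau/4\quad\text{for at least $b$ indices $i$.}
\end{equation}

\smallskip\noindent\emph{Reversing the experiment.}
By Lemma~\ref{lem:cut}(b), the probability that $\mathcal G$ holds and one of $x_0,\dots,x_{c-1}$ is not calm is at most $c\eta$.
To bound the rest of $\mathcal G$, let $y_0$ be a random instance, independent of $u$ and the cuts, and define
\[
y_i=y_{i-1}\bigl[y_{i-1}^{\,p_i}(u),v_i\bigr]\qquad(i=1,\dots,c).
\]
For regular $x$ we have $x_{i-1}^{\,p_i}(u)=u_{p_i}$, so $x_0,\dots,x_c$ obey the same recursion.
Also, $x\mapsto x_0$ is injective on regular instances.
By~\eqref{eq:many}, the probability that $\mathcal G$ holds and all of $x_0,\dots,x_{c-1}$ are calm is thus at most the probability that, for some view $f$ of round $t+1$, at least $b$ of the events
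\[
A_i:\qquad y_{i-1}\text{ is calm and }W_f(y_{i-1},v_i,\ell)\ge\tau/4
\]
occur.
Fix $f$, and condition on $y_0$, $u$ and the cuts $1,\dots,i-1$.
This determines $y_{i-1}$ and $A_1,\dots,A_{i-1}$, while $v_i$ is still uniform.
By~\eqref{eq:mean} and Markov's inequality, $A_i$ has conditional probability at most $4\theta/\tau$.
A union bound over the views and over the sets of $b$ indices, together with Lemma~\ref{lem:param}(a), gives
\[
\Pr[\mathcal G]\le c\eta+2^\lambda\binom cb\Bigl(\frac{4\theta}\tau\Bigr)^b\le c\eta+\frac1N .
\]
With~\eqref{eq:forward} we obtain $\Pr[\mathcal S]\le2c\eta+2/N+2^{10}c^2\delta_t+2^{10}cD/k$, which implies the claim.
\qed
\end{proof}

The exceptional event does not refer to a particular view of round $t+1$.
This is why $\delta_t$ is multiplied only by a power of $c$ and not by the number of views.

\subsection{The Progress of One Round}

The weight of a heavy stretch need not be spread over many blocks.
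A density increment argument finds a scale at which it is.

\begin{lemma}\label{lem:progress}
Let $\xi=\eta+1/k$.
Then $\delta_t\le\Gamma^{2t+2}\xi$ for $0\le t\le R$.
\end{lemma}

\begin{proof}
We may assume $N\ge\Gamma$, since otherwise the bound exceeds one.
Let $t=0$.
If $f$ is the pointer of a node $z$, then all nodes other than $z$ have weight at most $1/N$.
So $W_f(x,u,L_0)\le1/\Gamma+1/N\le\tau$.
For the central unit, \eqref{eq:mean} and Markov's inequality show that the weight exceeds $\tau$ with probability at most $\eta/\tau\le\Gamma^2\xi$.

For the step from $t$ to $t+1$ define
\[
\ell_j=2^{11}c^{j+1}L_t,\qquad \alpha_j=\tau g^{h+1-j}\qquad(0\le j\le h+1).
\]
Then $\ell_{h+1}=L_{t+1}$, $\alpha_{h+1}=\tau$ and $\alpha_0=g/32\ge1$.
Let $(x,u)$ be $(t+1)$-heavy, witnessed by $f$.
Take the least $j$ for which there is a multiple $d$ of $\ell_j$, with $0\le d<L_{t+1}$, such that $W_f(x,x^d(u),\ell_j)>\alpha_j$.
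The value $j=h+1$ qualifies and $j=0$ does not.
By minimality, the $c$ blocks of length $\ell_{j-1}$ in this stretch have weight at most $\alpha_{j-1}=g\alpha_j$.
Hence $(x,x^d(u))$ is $(\alpha_j,\ell_{j-1})$-spread.

The node of a spread pair is not a terminal.
So for fixed $j$ and $d$, by Lemma~\ref{lem:facts}(a), this event is at most as likely as it is for a random pair.
There are $\sum_{j=1}^{h+1}c^{h+1-j}\le2c^h$ choices of $(j,d)$.
Lemma~\ref{lem:spread} now yields
\[
\delta_{t+1}\le\Gamma\Bigl(\delta_t+\eta+\frac{L_{t+1}}k\Bigr)
\le\Gamma\bigl(\Gamma^{2t+2}+\Gamma^{t+2}\bigr)\xi\le\Gamma^{2t+4}\xi .
\]
\qed
\end{proof}

\subsection{From Weights to Ranks}

A processor that ignores most cuts behind a node cannot know the rank of that node.
To overcome the advice we apply this observation to $c$ nodes at once.

\begin{lemma}\label{lem:output}
If the algorithm solves at least a third of all instances, then $\Gamma^{2R+3}\xi\ge1$.
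\end{lemma}

\begin{proof}
Let $L=L_R$.
Choose a random instance $x$ and, for each $i\in[c]$, random nodes $z_i,v_i$ and a random position $p_i\in\{0,\dots,L-1\}$.
Put $x_c=x$ and $x_{i-1}=x_i[x_i^{\,p_i}(z_i),v_i]$.
Here we call the outcome regular if the $2c$ chosen nodes are nonterminals in different lists of $x$ and $r_x(z_i)\ge L$ for all $i$.
By Lemma~\ref{lem:facts}(b,c) this fails with probability at most $(cL+4c^2)/k\le2cL/k$.
In a regular outcome the exchanges are proper and act on disjoint pairs of lists, and therefore
\begin{equation}\label{eq:rank}
x_i=x_{i-1}\bigl[x_{i-1}^{\,p_i}(z_i),v_i\bigr],\qquad r_x(z_i)=p_i+r_{x_{i-1}}(v_i).
\end{equation}
By the first equation, for fixed nodes and positions every map $x\mapsto x_i$ is injective on regular instances.
So the probability that the outcome is regular and some pair $(x_i,z_i)$ is $R$-heavy is at most $c\delta_R$.

Let $\beta=\beta(x)$ be an advice string that solves $x$, or any string if there is none.
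Let $f_j$ be the final view, under $\beta$, of the processor that gives the output for $z_j$.
Condition on $x$, on all $z_j$ and on the exchanges $i+1,\dots,c$.
If $(x_i,z_i)$ is not $R$-heavy, then exchange $i$ changes $f_j$ with probability at most $\tau$.
So the expected number of pairs $(i,j)$ for which $(x_i,z_i)$ is not $R$-heavy and $f_j(x_{i-1})\ne f_j(x_i)$ is at most $c^2\tau=c/32$.
With probability at least $15/16$ there are at most $c/2$ such pairs.

Thus, with probability at least $\frac13-\frac1{16}-c\delta_R-2cL/k$, the outcome is regular, $x$ is solved, and at least $c/2$ of the views $f_j$ are the same on all of $x_0,\dots,x_c$.
In this case, by~\eqref{eq:rank}, for some $\beta$ at least $c/2$ indices $i$ have the property that
\begin{equation}\label{eq:guess}
\text{the output for $z_i$ on $x_{i-1}$ with advice $\beta$ is }p_i+r_{x_{i-1}}(v_i).
\end{equation}

We reverse the experiment as before.
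By injectivity, the probability of this event can only increase if $x_0$ is chosen at random and $x_1,\dots,x_c$ are defined by the first equation of~\eqref{eq:rank}.
Fix $\beta$ and condition on $x_0$, on the choices with index below $i$, and on $z_i$ and $p_i$.
Then $v_i$ is uniform, so by Lemma~\ref{lem:facts}(b) property~\eqref{eq:guess} has probability at most $1/k$.
The event therefore has probability at most $2^a2^ck^{-c/2}\le1/N$, by Lemma~\ref{lem:param}(b).

It follows that $c\delta_R+2cL/k\ge1/4$.
By Lemma~\ref{lem:progress} the left side is at most $3c\,\Gamma^{2R+2}\xi$, and $\Gamma\ge12c$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Fix $0<\eps\le1/2$.
Let $N^\eps\le k\le\sqrt N$, $\lambda=a+\log P$ and $1/N\le\theta\le\lambda^{-1-\eps}$.
Consider a randomized $(\theta,N^{-\eps})$-stable algorithm with $P$ processors and $a$ bits of advice that solves a random instance with probability at least $2/3$.
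Its number of rounds is
\[
\Omega\left(\frac{\log N}{\log\bigl(2+\lambda/\log(1/\theta)\bigr)}\right).
\]
\end{theorem}

\begin{proof}
By Markov's inequality, at most half of the random strings solve less than a third of the instances.
For each of the two conditions of stability, at most a fifth of the random strings violate it with $\eta=5N^{-\eps}$.
So some random string gives a deterministic $(\theta,5N^{-\eps})$-stable algorithm to which Lemma~\ref{lem:output} applies, with $\xi\le6N^{-\eps}$.
Thus $5R\ge2R+3\ge(\eps\log N-3)/\log\Gamma$, and Lemma~\ref{lem:param}(c) completes the proof.
\qed
\end{proof}

Applying the theorem with a smaller constant in place of $\eps$ gives three special cases.

\begin{corollary}\label{cor:cases}
Let $N^\eps\le k\le\sqrt N$.
A $(\theta,N^{-\eps})$-stable BSP or MapReduce algorithm that ranks random lists with probability at least $2/3$ takes
\begin{enumerate}
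\item[(a)] $\Omega(\log N)$ rounds if $\theta=N^{-\eps}$ and $\lambda=O(\log N)$,
\item[(b)] $\Omega(\log N/\log\log N)$ rounds if $\theta=\log^{-1-\eps}N$ and $\lambda=O(\log N)$,
\item[(c)] $\omega(1)$ rounds if $\theta=N^{-\eps}$ and $\lambda=N^{o(1)}$.
\end{enumerate}
\end{corollary}

\section{List Ranking in the PEM Model}\label{sec:pem}

In one parallel I/O of the CREW PEM model, each processor reads a block of the shared memory into its cache, writes a block, or stays idle.
Reads return the content before the step, and no block has two writers.
Between I/Os a processor may apply any function to its cache.
Caches and blocks hold arbitrary bit strings, and we call both of them \emph{locations}.
The pointer of each node starts in a fixed cell, and its rank has to be written to a fixed cell.
The \emph{schedule} of an execution records which processor reads or writes which block in each step.

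\begin{definition}
A PEM algorithm is \emph{$\eps$-stable} if, over a random instance and the random string,
\begin{enumerate}
\item with probability at least $1-N^{-\eps}$, the content of every location at every time has sensitivity at most $N^{-\eps}$, and
\item the schedule has expected sensitivity at most $N^{-\eps}$.
\end{enumerate}
\end{definition}

The second condition holds in particular if the schedule does not depend on the input.
Some condition of this kind is necessary, because we allow $N$ processors, and these could run pointer jumping in $O(\log N)$ I/Os.

\begin{theorem}\label{thm:pem}
Let $N^\eps\le k\le\sqrt N$.
For any $M$ and $B$, an $\eps$-stable PEM algorithm with $N^{O(1)}$ locations that solves a random instance with probability at least $2/3$ takes $\Omega(\log^2N)$ parallel I/Os.
\end{theorem}

\begin{proof}
Let the algorithm take $T$ parallel I/Os, and put $s=\lfloor\frac\eps2\log N\rfloor$.
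Given the schedule, the content of a location after one step is a function of the previous contents of at most two locations.
After $s$ steps it is a function of the contents of at most $2^s$ locations, and the schedule determines which ones.

We simulate the algorithm with one processor per location, $N$ processors that hold the input, and a central unit whose initial view is the schedule.
The central unit sends the schedule to everybody in every round.
In the first round the pointers are sent to the input blocks.
Every further round simulates $s$ steps: each location sends its current content to the locations that need it.
This takes $\lceil T/s\rceil+1$ rounds.

A view consists of the schedule and at most $2^s$ contents.
It is unchanged by any exchange that changes neither the schedule nor these contents.
By Markov's inequality, the schedule has sensitivity at most $N^{-\eps/2}$ except with probability $N^{-\eps/2}$.
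Since $2^sN^{-\eps}\le N^{-\eps/2}$, the simulation is $(2N^{-\eps/2},2N^{-\eps/2})$-stable.
Corollary~\ref{cor:cases}(a), applied with $\eps/3$, gives $T/s=\Omega(\log N)$.
\qed
\end{proof}

The theorem covers the parameters $P=M=2B=\sqrt N$ for which guided interval fusion was analyzed in~\cite{JLS}.

\section{Upper Bounds}\label{sec:upper}

For $\lambda=O(\log N)$, the bound of Theorem~\ref{thm:main} decreases from $\log N$ to $\log N/\log\log N$ as $\theta$ grows.
This loss is inherent.

\begin{theorem}\label{thm:upper}
Let $k\le\sqrt N$ and $N^{-1/3}\le\theta\le\log^{-5}N$.
There is a $(\theta,1/N)$-stable algorithm with $N^{O(1)}$ processors, no advice and no central unit that solves a random instance with probability at least $1-1/N$ in
\[
O\left(\frac{\log N}{\log\bigl(2+\log N/\log(1/\theta)\bigr)}\right)
\]
rounds.
If $\mathsf{L}\subseteq\mathsf{NC}^1$, then for every constant $\gamma>0$ the same holds with local memories of size $N^\gamma$.
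\end{theorem}

The algorithm gives random subsets of the current pointers to polynomially many processors, in the spirit of the HyperCube algorithm for path queries~\cite{BKS}.
For any $\log N/\log(1/\theta)$ consecutive pointers, some processor receives all of them and can jump over them at once.
Sampling the nodes keeps the sensitivity small while the pointers grow longer.
The proof is given in Appendix~\ref{app:upper}.

Hence, in this range of $\theta$, an asymptotically better lower bound for polynomially many processors must use a bound on the local memory.
A better bound for memory $N^\gamma$ would imply $\mathsf{L}\not\subseteq\mathsf{NC}^1$.
We do not know whether a super-constant lower bound can be proven under the sole assumption $\theta=o(1)$.

\begin{thebibliography}{99}

\bibitem{AV} A.~Aggarwal and J.~S. Vitter. The input/output complexity of sorting and related problems. \emph{Commun. ACM}, 31(9), 1988.

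\bibitem{AGNS} L.~Arge, M.~T. Goodrich, M.~Nelson, and N.~Sitchinava. Fundamental parallel algorithms for private-cache chip multiprocessors. In \emph{SPAA}, 2008.

\bibitem{BKS} P.~Beame, P.~Koutris, and D.~Suciu. Communication steps for parallel query processing. \emph{J. ACM}, 64(6), 2017. arXiv:1306.5972.

\bibitem{AMPC} S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~Lacki, V.~Mirrokni, and W.~Schudy. Massively parallel computation via remote memory access. In \emph{SPAA}, 2019.

\bibitem{CMT} M.~Charikar, W.~Ma, and L.-Y. Tan. New lower bounds for massively parallel computation from query complexity. arXiv:2001.01146, 2020.

\bibitem{GKU} M.~Ghaffari, F.~Kuhn, and J.~Uitto. Conditional hardness results for massively parallel computation from distributed lower bounds. In \emph{FOCS}, 2019.

\bibitem{GSZ} M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. In \emph{ISAAC}, 2011.

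\bibitem{IM} S.~Im and B.~Moseley. A conditional lower bound on graph connectivity in MapReduce. arXiv:1904.08954, 2019.

\bibitem{JLS} R.~Jacob, T.~Lieber, and N.~Sitchinava. On the complexity of list ranking in the parallel external memory model. In \emph{MFCS}, 2014. arXiv:1406.3279.

\bibitem{KSV} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.

\bibitem{LLL} B.~Li, Z.~Li, and S.~Liu. Undirected multiple-unicast network coding and faster external-memory integer sorting. arXiv:2610.20079, 2026.

\bibitem{MW} B.~D. McKay and N.~C. Wormald. Uniform generation of random regular graphs of moderate degree. \emph{J. Algorithms}, 11(1), 1990.

\bibitem{NS} D.~Nanongkai and M.~Scquizzato. Equivalence classes and conditional hardness in massively parallel computations. \emph{Distributed Computing}, 35, 2022. arXiv:2001.02191.

\bibitem{Rossman} B.~Rossman. Formulas vs.\ circuits for small distance connectivity. In \emph{STOC}, 2014. arXiv:1312.0355.

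\bibitem{RVW} T.~Roughgarden, S.~Vassilvitskii, and J.~R. Wang. Shuffles and circuits (on lower bounds for modern parallel computation). \emph{J. ACM}, 65(6), 2018.

\bibitem{Valiant} L.~G. Valiant. A bridging model for parallel computation. \emph{Commun. ACM}, 33(8), 1990.

\bibitem{VY} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. In \emph{SODA}, 2021.

\bibitem{Vishkin} U.~Vishkin. Randomized speed-ups in parallel computation. In \emph{STOC}, 1984.

\bibitem{Wyllie} J.~C. Wyllie. \emph{The Complexity of Parallel Computations}. PhD thesis, Cornell University, 1979.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:facts}}\label{app:facts}

Every nonterminal has at most one predecessor, which gives (a).
Every list has at most one node of rank $r$, and there are $N/k$ lists, which gives (b).

For each sequence of positive list sizes $(s_1,\dots,s_m)$ with sum $N$ there are $(N-m)!$ instances.
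So the sizes form a uniformly random one of the $\binom{N-1}{m-1}$ compositions of $N$.
The sum of $\binom{s_1+1}2$ over all compositions is the coefficient of $z^N$ in $z^m/(1-z)^{m+2}$, which is $\binom{N+1}{m+1}$.
Therefore
\[
\mathbb E\,s_1^2\le2\,\frac{N(N+1)}{m(m+1)}\le2k^2 .
\]
Two random nodes share a list with probability $m\,\mathbb E s_1^2/N^2\le2/m\le2/k$, which gives (c).

A random composition is a random choice of $m-1$ out of $N-1$ gaps, and $s_1>n$ means that none of the first $n$ gaps is chosen.
This has probability at most $(1-\frac{m-1}{N-1})^n\le e^{-n/(2k)}$.
Taking $n=\lceil6k\ln N\rceil$ and a union bound over the lists gives (d).
\qed

\subsection{Proof of Lemma~\ref{lem:param}}\label{app:param}

By~\eqref{eq:range} we have $1\le\log(1/\theta)\le\log N\le\lambda$, so $1\le\mu\le\lambda$.
The choice of $g$ gives $g=O(\mu^{1/(h-1)})$.
Since $h$ is a constant, this proves (c).

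For (a), the bound $\binom cb\le(ec/b)^b=(4eg)^b$ gives
\[
\binom cb\Bigl(\frac{4\theta}\tau\Bigr)^b\le\bigl(512e\,g^{h+1}\theta\bigr)^b .
\]
We have $(h+1)/(h-1)\le1+\eps/2$ and $\lambda\le\theta^{-1/(1+\eps)}$.
Hence
\[
g^{h+1}\theta=O\bigl(\lambda^{1+\eps/2}\theta\bigr)=O\bigl(\theta^{\eps/(2+2\eps)}\bigr)=O\bigl(\theta^{\eps/3}\bigr).
\]
As $\theta\le1/\log N$, we get $512e\,g^{h+1}\theta\le\theta^{\eps/4}$ for large $N$.
Finally $b=g^{h-1}/4\ge16\mu/\eps$.
So the expression in (a) is at most $2^\lambda\theta^{4\mu}=2^{-3\lambda}\le1/N$.

For (b), note that $c\ge64\mu/\eps\ge64\lambda/(\eps\log N)\ge64\lambda/\log k$.
For $k\ge16$ it follows that $2^{\lambda+c}k^{-c/2}\le2^\lambda k^{-c/4}\le2^{-15\lambda}\le1/N$.
\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Let $\Lambda=\lceil\log N\rceil$ and $d=\lfloor\log N/\log(1/\theta)\rfloor$, so $3\le d\le\Lambda$.
Let $T$ be least with $\Lambda^T\ge k$.

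\subsubsection{Random choices.}
Put $V_0=[N]$.
For $t<T$, the set $V_{t+1}$ contains all terminals, and it contains each nonterminal of $V_t$ independently with probability $1/\Lambda$.
Let $V_{T+1}$ be the set of terminals.
For a nonterminal $u$, let $n_t(u)$ be the first node of $V_t$ strictly after $u$ in its list.
On $V_t$ define $\phi_t(u)=u$ if $u\in V_{t+1}$, and $\phi_t(u)=n_t(u)$ otherwise.

There is one processor for each node.
For each \emph{level} $t\le T$ there are also $N^3$ \emph{collectors}.
Every collector of level $t$ selects each node of $V_t$ independently with probability $\theta^2$.
By Lemma~\ref{lem:facts}(d), Chernoff bounds and a union bound, the following statements hold for all $t\le T$ with probability $1-O(N^{-2})$.
\begin{enumerate}
\item[(i)] Every list has $O(k\Lambda)$ nodes.
\item[(ii)] Every nonterminal $u$ has distance $O(\Lambda^{t+1})$ from $n_t(u)$.
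\item[(iii)] From every node of $V_t$, $O(\Lambda^2)$ applications of $\phi_t$ lead to $V_{t+1}$.
For $t=T$ this holds because, by (i), every list has $O(\Lambda)$ nodes in $V_T$.
\item[(iv)] Every collector of level $t$ selects $O(\theta^2N/\Lambda^t+\Lambda)$ nonterminals.
\end{enumerate}

\subsubsection{The algorithm.}
At the start of level $t$, every nonterminal $u\in V_t$ knows $n_t(u)$ and its distance from it.
After $j$ \emph{jumps}, the \emph{entry} of $u\in V_t$ consists of $\phi_t^{d^j}(u)$ and the distance from $u$ to that node.
A jump takes two rounds.
First, every node sends its entry to the collectors that selected it.
Then every collector that holds all $d$ entries needed for the next entry of $u$ computes this entry and sends it to $u$.
A collector selects $d$ given nodes with probability at least $\theta^{2d}\ge N^{-2}$.
So a given entry is missed with probability at most $e^{-N}$.

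By (iii), after a fixed number $j=O(\log\Lambda/\log d)$ of jumps, with $d^j=O(\Lambda^3)$, all entries lie in $V_{t+1}$.
Now every $u\in V_t\setminus V_{t+1}$ knows $n_{t+1}(u)$ and its distance from it.
Every nonterminal $u\in V_{t+1}$ learns the same by asking $n_t(u)$ for its entry.
After level $T$ the ranks are computed for $t=T,\dots,0$: every $u\in V_t\setminus V_{t+1}$ asks $n_{t+1}(u)$ for its rank and adds the distance.
There are $O(\log N/\log\Lambda)$ levels, so the total is $O(\log N/\log d)$ rounds.

\subsubsection{Stability.}
Assume (i)--(iv) and that no entry is missed.
The views of the processor of $u$ are determined by the list of $u$.
By (i) they have sensitivity $O(k\Lambda/N)\le\theta$.
The entry of a terminal is constant.
Any other entry of level $t$ is determined by the input pointers that it spans, and by (ii) there are $O(\Lambda^{t+4})$ of them.
By (iv) and $\Lambda^T\le k\Lambda$, the view of a collector is thus determined by $O(\theta^2N\Lambda^4+k\Lambda^6)$ input pointers.
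Its sensitivity is $O(\theta^2\Lambda^4+\Lambda^6/\sqrt N)$, which is at most $\theta$ for large $N$.

\subsubsection{Small memories.}
The messages of a collector are computable from its table of entries in logarithmic space.
If $\mathsf{L}\subseteq\mathsf{NC}^1$, they are computed by circuits of fan-in two, polynomial size and depth $O(\log N)$.
As in~\cite{RVW}, we cut these circuits into $O(1/\gamma)$ layers of depth at most $\frac\gamma2\log N$.
Each output of a layer gets its own processor, which reads at most $N^{\gamma/2}$ bits.

Values with many recipients are distributed along fixed trees of degree $N^{\gamma/2}$ and constant depth.
The answers of the collectors for a node are gathered along such a tree, keeping only one copy.
By (iii), a node receives $O(\Lambda^2)$ requests from other nodes in a round.
A processor whose memory would overflow gives up.
Every new view is a function of the view of one collector or of the list of one node.
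So the bound on the sensitivity is preserved, and the number of rounds grows only by a constant factor.
\qed

\end{document}
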